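\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\PB}{\mathrm{PB}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{The Approximability of the Polymatroid Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polymatroid bound is the best upper bound that Shannon's inequalities give on the logarithm of the output size of a conjunctive query, given cardinalities, degrees and functional dependencies of the input relations. For a query with $n$ variables it is the value of a linear program with $2^n$ unknowns, and how well it can be estimated in polynomial time has been an open problem in database theory. We settle this problem. A greedy procedure approximates the bound within a factor of $n$, and we show that for every $\epsilon>0$ it is {\tt NP}-hard to approximate it within a factor of $n^{1-\epsilon}$. This holds even if the only constraints are unit cardinality constraints on single variables and functional dependencies with at most two variables on the left. With at most one variable on the left, the bound is known to be exactly computable in polynomial time.

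The same hardness follows for the degree-aware submodular and fractional hypertree widths, and for queries with projections under acyclic constraints. The proof rests on an explicit construction of feasible solutions to the exponential-size program. The construction applies whenever few variables can be derived in two different ways, and we simulate a satisfiability test by dependencies that have this property.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a database system is about to evaluate a join, and knows only some statistics of the input relations. How large can the output be? If the statistics are the sizes of the relations, the question is well understood. Atserias, Grohe and Marx~\cite{AGM} showed that the answer is governed by a fractional edge cover, which is found by solving a small linear program. Usually, however, the system also knows keys, functional dependencies, and bounds on the number of tuples that share given values. Such information can lower the answer drastically.

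The standard tool for using it is the {\em polymatroid bound}, introduced for functional dependencies by Gottlob, Lee, Valiant and Valiant~\cite{GLVV} and for general degree constraints by Abo Khamis, Ngo and Suciu~\cite{ANS16,ANS17}. It underlies pessimistic cardinality estimation and the running time of the PANDA algorithm; see~\cite{ANS26} for a recent account. Its definition is a linear program with one unknown for every {\em set} of query variables. Polynomial-time algorithms are known when the constraints are acyclic~\cite{Ngo18}, and when each constraint conditions on at most one variable~\cite{IMNP}. Both of these papers leave the general case open. For general constraints they offer tractable relaxations, the chain bound and the flow bound, and it is natural to ask how close any tractable relaxation can come. We show that none is substantially better than the simplest one.

\begin{theorem}\label{thm:main}
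For every $\epsilon>0$, it is {\tt NP}-hard to approximate the polymatroid bound of a set of degree constraints on $n$ variables within a factor of $n^{1-\epsilon}$.

This is true even if every constraint is either a unit cardinality constraint on one variable, or a functional dependency with at most two variables on the left and one on the right. It remains true if $n$ denotes the bit length of the whole instance.
\end{theorem}

The theorem is sharp in two respects. First, a factor of $n$ is achievable in polynomial time (Proposition~\ref{prop:upper}). Second, if the dependencies have at most one variable on the left, then the algorithm of Im, Moseley, Ngo and Pruhs~\cite{IMNP} computes the bound exactly.

\subsection{The Polymatroid Bound Problem}\label{sec:problem}

A {\em polymatroid} on a finite set $V$ is a function $h:2^V\to\mathbb{R}$ that has $h(\emptyset)=0$, is monotone, and is submodular, i.e.\ $h(U\cap U')+h(U\cup U')\le h(U)+h(U')$ for all $U,U'\subseteq V$. We write $h(x)$ for $h(\{x\})$.

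\medskip\noindent{\sc Input:} A set $V$ of $n\ge1$ variables and a list $\cD$ of {\em degree constraints}. A degree constraint is a triple $(X,Y,c)$ with $X\subseteq Y\subseteq V$ and rational $c\ge 0$, and $h$ {\em satisfies} it if $h(Y)-h(X)\le c$. A {\em unit cardinality constraint} on $x$ is the triple $(\emptyset,\{x\},1)$. A {\em functional dependency} $X\to y$, where $y\notin X$, is the triple $(X,X\cup\{y\},0)$. We call $X$ its {\em left side}, which may be empty, and $y$ its {\em head}.

\medskip\noindent{\sc Desired Output:} An estimate of
\[
\PB(\cD)=\sup\{h(V): h \text{ is a polymatroid on $V$ that satisfies every constraint in } \cD\}.
\]
An algorithm approximates the bound within a factor of $f$ if it returns a value between $\PB(\cD)$ and $f\cdot \PB(\cD)$.

\medskip In the application, the constraint $(X,Y,c)$ says that in some input relation each value of the attributes $X$ extends to at most $N^c$ values of the attributes $Y$. The base-$N$ entropies of a uniformly random output tuple then form a polymatroid that satisfies $\cD$, so the join has at most $N^{\PB(\cD)}$ tuples. Theorem~\ref{thm:main} is therefore about approximating the {\em exponent} of the size bound.

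\subsection{Techniques}\label{sec:techniques}

Call the variables with cardinality constraints {\em sources}. If $k$ sources determine all the variables through the dependencies, then the bound is at most $k$. We call such a set a {\em key}, and our reduction maps satisfiable formulas to instances with a small key. The difficulty lies with unsatisfiable formulas, because the absence of small keys does not make the bound large.

Here is an example. Take sources $x_1,\dots,x_s$ with $s$ even, and a variable $y_T$ for each set $T$ of $s/2$ indices. Let $x_i\to y_T$ whenever $i\in T$, and let the $y_T$'s together determine everything. Every key has more than $s/2$ sources. Now order the $y_T$'s, and let $e_T$ be the increase in $h$ when $y_T$ is added to its predecessors. By submodularity $\sum_{T\ni i}e_T\le h(x_i)\le1$, and summing over $i$ gives $h(V)\le 2$. The bound collapses because each $y_T$ can be derived in many ways.

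We prove that multiple derivations are, in a precise sense, the only obstacle, and then design a reduction that avoids them. A polymatroid assigns values to all sets of variables, including sets that no collection of sources would produce. So the reduction must also keep multiple derivations rare when arbitrary intermediate variables are switched on. The argument has the following steps.

\begin{itemize}
\item In Section~\ref{sec:rank} we give weights to the variables. We construct a polymatroid of large value, provided that no light set determines a designated root variable and that the closure of every light set contains few repeated derivations.
\item In Sections~\ref{sec:compose} and~\ref{sec:constraints} we show that gaps multiply when one instance is substituted for the sources of another, and we bring the instances into the form required by Theorem~\ref{thm:main}.
\item In Section~\ref{sec:sim} we simulate a nondeterministic program that has few partial runs. A run is referred to by a short hash value, and each step is repeated under all hash functions. A false intermediate statement affects at most two of the hash functions, so errors do not spread.
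\item In Section~\ref{sec:hard} we use an unbalanced expander to obtain such a program from a 3SAT formula. This gives a gap that is nearly linear in the number of sources. A constant number of substitutions makes it nearly linear in the size of the instance.
\end{itemize}

\subsection{Related Work}\label{sec:related}

The closest work is that of Im, Moseley, Ngo and Pruhs~\cite{IMNP}. Besides the algorithm mentioned above, they show that the general problem reduces to constraints with $|X|\le2$ and $|Y|\le3$. They also show that it is {\tt NP}-hard to optimize exactly over {\em normal} polymatroids, i.e.\ weighted coverage functions. Hannula~\cite{Hannula} shows that validity of a linear inequality over normal polymatroids is {\tt coNP}-complete. The optimum over normal polymatroids is only a lower bound on $\PB$, and we know of no earlier hardness of approximation for $\PB$ itself. How $\PB$ compares with the optimum over entropy functions is a separate question, studied in~\cite{ANS17} and, for acyclic dependencies, by Mengel and Romashchenko~\cite{MR26}.

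Finding a smallest key is a form of the minimum monotone satisfying assignment problem, which is hard to approximate~\cite{ABMP,DS}. As the example above shows, hardness for keys does not imply hardness for $\PB$. We do borrow three ideas from work on that problem and its relatives. Amplifying a gap by substituting an instance into itself is from Alekhnovich, Buss, Moran and Pitassi~\cite{ABMP}. Encoding witnesses as neighborhoods in a disperser is from Umans~\cite{Umans}; we use the expanders of Guruswami, Umans and Vadhan~\cite{GUV}. Taking a conjunction over hash functions, so that one of them separates the elements of any small solution, is from Marx~\cite{Marx}.

Our polymatroids also have precedents. Counting elements minus relations and minimizing over supersets is Hrushovski's predimension construction~\cite{Hrushovski}. Truncating such a count before it can fail is how Balcan and Harvey~\cite{BH} build matroids from expanders. Blasiak, Kleinberg and Lubetzky~\cite{BKL} use lexicographic products to amplify gaps between polymatroid programs for index coding. Containing errors by replacing each wire with a bundle goes back to von Neumann~\cite{vN}.

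\subsection{Further Results and Discussion}

In Section~\ref{sec:beyond} we derive the same hardness for queries with projections under acyclic constraints, and for the degree-aware width parameters that govern the running time of PANDA.

Theorem~\ref{thm:main} also limits every tractable relaxation. Unless ${\tt P}={\tt NP}$, any polynomial-time computable upper bound on $\PB$ exceeds $n^{1-\epsilon}\cdot\PB$ on infinitely many instances. This covers the chain and flow bounds with any polynomial-time rule for choosing their variable order.

\section{Preliminaries}\label{sec:prelim}

We write $[s]=\{0,\dots,s-1\}$ and $z^+=\max\{z,0\}$. Given a set of functional dependencies, the {\em closure} $\cl(Z)$ is the least superset of $Z$ that contains the head of every dependency whose left side it contains.

We use three standard facts about a polymatroid $h$.
\begin{itemize}
\item If $h$ satisfies $X\to y$, then $h(W\cup\{y\})=h(W)$ for all $W\supseteq X$. So if $h$ satisfies all the dependencies, then $h(\cl(Z))=h(Z)\le\sum_{z\in Z}h(z)$.
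\item For $\nu\ge0$, the truncation $\min\{h,\nu\}$ is a polymatroid, and it satisfies every degree constraint that $h$ does.
\item We may add a new variable that stands for a set $T$ of old ones, evaluating $h$ after replacing the new variable by $T$. The result is a polymatroid.
\end{itemize}

The following simple algorithm is the counterpart of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
In polynomial time one can decide whether $\PB(\cD)$ is finite and, if it is, approximate it within a factor of $n$.
\end{proposition}

\begin{proof}
Say that $\cD'\subseteq\cD$ {\em reaches} $W$ if $W$ is the least set such that $X\subseteq W$ implies $Y\subseteq W$ for all $(X,Y,c)\in\cD'$. Suppose that $W\ne V$, and let $\theta\ge0$. The function that is $0$ on subsets of $W$ and $\theta$ elsewhere is a polymatroid. It satisfies all of $\cD'$, as well as every constraint with $c\ge\theta$. Hence $\PB(\cD)=\infty$ if $\cD$ does not reach $V$.

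Otherwise, let $\theta$ be the least of the numbers $c$ for which the constraints with right-hand side at most $c$ reach $V$. Applying the above to the constraints with right-hand side less than $\theta$ gives $\PB(\cD)\ge\theta$. On the other hand, $V$ is obtained from $\emptyset$ by at most $n$ steps $W\mapsto W\cup Y$, each using a constraint with $X\subseteq W$ and $c\le\theta$. Each step raises a feasible $h$ by at most $h(Y)-h(X)\le\theta$. So $\PB(\cD)\le n\theta$, and we return $n\theta$.
\end{proof}

It is convenient to work with instances that have a single output variable.

\begin{definition}
A {\em network} $\cN=(V,S,\cF,r)$ consists of variables $V$, {\em sources} $S\subseteq V$, functional dependencies $\cF$, and a {\em root} $r\in V\setminus S$. We require that no source is a head, that $r$ is in no left side, and that $V$ can be ordered so that each left side precedes its head. The {\em size} of $\cN$ is $|V|+\sum_{(X\to y)\in\cF}(|X|+1)$.
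\end{definition}

\begin{definition}
A {\em key} of $\cN$ is a set $A\subseteq S$ with $r\in\cl(A)$. A polymatroid $h$ on $V$ is {\em feasible} if it satisfies $\cF$ and has $h(x)\le 1$ for all $x\in S$. The network {\em carries} $\nu>0$ if some feasible $h$ has $h(r)\ge\nu$.
\end{definition}

By scaling $h$ down we may always assume that $h(r)=\nu$.

\subsection{Plan of the Proof}

Fix a small $\alpha>0$. From a 3SAT formula we will compute a polynomially large integer $K$ and a network with at most $K^{1+3\alpha}$ sources. If the formula is satisfiable, the network has a key of size at most $K^\alpha$. If it is not, the network carries $K/4$. The size of this network is a large power of $K$. However, each round of substitution multiplies the size only by about the number of {\em sources}, while it multiplies the gap by about $K^{1-\alpha}$. After constantly many rounds the initial size is negligible.

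\section{Constructing Solutions to the Linear Program}\label{sec:lp}

\subsection{From Low Redundancy to Polymatroids}\label{sec:rank}

Let $\cN=(V,S,\cF,r)$ be a network. A {\em weighting} is a map $w:V\to(0,\infty)$ that equals $1$ on the sources, and we write $w(Z)=\sum_{z\in Z}w(z)$. For $W\subseteq V$, a {\em derivation of $y$ in $W$} is a dependency $X\to y$ in $\cF$ with $X\subseteq W$. Let $d_W(y)$ be the number of such derivations. The {\em redundancy} of $W$ is
\[
\red(W)=\sum_{y\in W}w(y)\,\bigl(d_W(y)-1\bigr)^+ .
\]
It is monotone in $W$.

\begin{lemma}\label{lem:rank}
Let $K\ge4$. Suppose that, for some weighting, every $Z\subseteq V$ with $w(Z)\le K$ satisfies
\[
r\notin\cl(Z)\qquad\text{and}\qquad\red(\cl(Z))\le 1 .
\]
Then $\cN$ carries $K/4$.
\end{lemma}

\begin{proof}
Define
\[
\delta(W)=w(W)-\sum_{\substack{(X\to y)\in\cF\\ X\cup\{y\}\subseteq W}}w(y)=\sum_{y\in W}w(y)\bigl(1-d_W(y)\bigr).
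\]
The indicator that $W$ contains a fixed set is supermodular, so $\delta$ is submodular. Let $\base(W)=\{y\in W:d_W(y)=0\}$. Then $\delta(W)=w(\base(W))-\red(W)$. Induction along the ordering of $V$ shows that $W\subseteq\cl(\base(W))$.

Call $W$ {\em tame} if $W\subseteq\cl(Z)$ for some $Z$ with $w(Z)\le K$. Subsets of tame sets are tame. A tame set has redundancy at most $1$, and therefore
\begin{equation}\label{eq:base}
w(\base(W))\le\delta(W)+1\qquad\text{for every tame $W$.}
\end{equation}
Put $\mu=K/2-1$, so that $\mu\ge K/4$, and define
\[
g(U)=\min\Bigl(\{\mu\}\cup\{\delta(W): W\supseteq U,\ W\text{ tame}\}\Bigr).
\]
The function $g$ is monotone and at most $\mu$. We check three further properties.

{\em Submodularity.} Let $U,U'\subseteq V$. If $g(U)=\mu$, then $g(U\cup U')\le g(U)$ and $g(U\cap U')\le g(U')$, and we are done. The case $g(U')=\mu$ is symmetric. Otherwise let $W$ and $W'$ be tame sets attaining $g(U)$ and $g(U')$. By~\eqref{eq:base} each of their bases weighs less than $\mu+1=K/2$. So $W\cup W'\subseteq\cl(\base(W)\cup\base(W'))$ is tame, and so is $W\cap W'$. Hence
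\[
g(U\cap U')+g(U\cup U')\le\delta(W\cap W')+\delta(W\cup W')\le\delta(W)+\delta(W')=g(U)+g(U').
\]

{\em Dependencies.} Let $X\to y$ be in $\cF$. We claim that $g(X\cup\{y\})\le g(X)$. This is clear if $g(X)=\mu$. Otherwise let $W$ attain $g(X)$. The set $W\cup\{y\}\subseteq\cl(W)$ is tame. If $y\notin W$, then adding $y$ raises $w(W)$ by $w(y)$ and raises the subtracted sum by at least $w(y)$. So $\delta(W\cup\{y\})\le\delta(W)$, as needed.

{\em Sources.} We have $g(\emptyset)\le\delta(\emptyset)=0<\mu$, so $g(\emptyset)$ is attained by a tame set $W$. Its base weighs at most $1$ by~\eqref{eq:base}. For a source $x$, the set $W\cup\{x\}$ is thus tame, and $g(x)\le\delta(W\cup\{x\})\le g(\emptyset)+1$.

It follows that $h=g-g(\emptyset)$ is a feasible polymatroid. No tame set contains $r$, so $h(r)=\mu-g(\emptyset)\ge K/4$.
\end{proof}

\subsection{Composing Networks}\label{sec:compose}

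Let $\cN=(V,S,\cF,r)$ and $\cN'$ be networks. To form $\cN\circ\cN'$, take a fresh copy of $\cN'$ for each $x\in S$, and identify the root of that copy with $x$. Let $V_x$ be the variable set of the copy, so that $V_x\cap V=\{x\}$. The dependencies of $\cN\circ\cN'$ are those of $\cN$ and of all the copies. Its sources are the sources of the copies, and its root is $r$. This is again a network: order the sets $V_x\setminus\{x\}$ first and $V$ last.

\begin{lemma}\label{lem:compose}
If $\cN$ and $\cN'$ have keys of sizes $k$ and $k'$, then $\cN\circ\cN'$ has a key of size $kk'$. If they carry $\nu$ and $\nu'$, then $\cN\circ\cN'$ carries $\nu\nu'$.
\end{lemma}

\begin{proof}
For the first claim, take a key of the copy at $x$ for each $x$ in a key of $\cN$.

For the second, let $h$ be feasible for $\cN$ with $h(r)=\nu$. For $x\in S$, let $h_x$ be feasible for the copy at $x$ with $h_x(x)=\nu'$. Define
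\[
\delta(W)=\nu'\,h(W\cap V)+\sum_{x\in S}\Bigl(h_x(W\cap V_x)-\nu'\cdot\mathbf{1}[x\in W]\Bigr),
\qquad H(U)=\min_{W\supseteq U}\delta(W).
\]
The function $\delta$ is submodular, $\delta(\emptyset)=0$, and every term of the sum is non-negative. So $H(\emptyset)=0$ and $H$ is monotone. Taking the union and intersection of minimizers shows that $H$ is submodular. Moreover $H(r)\ge\nu'h(r)=\nu\nu'$, and each source $z$ of the copy at $x$ has $H(z)\le\delta(\{z\})=h_x(z)\le1$.

To see that $H$ satisfies a dependency $X\to y$, it suffices to show that $\delta(W\cup\{y\})\le\delta(W)$ whenever $X\subseteq W$ and $y\notin W$. If $y\notin S$, then $y$ occurs in only one of the functions $h$ and $h_x$. That function satisfies the dependency, so $\delta$ does not change. If $y\in S$, then the dependency belongs to the copy at $y$. In this case $h_y(W\cap V_y)$ does not change, the first term rises by at most $\nu'h(y)\le\nu'$, and the indicator subtracts $\nu'$.
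\end{proof}

\subsection{From Networks to Degree Constraints}\label{sec:constraints}

\begin{lemma}\label{lem:constraints}
From a network $\cN$ of size $N$ one can compute in polynomial time an instance $\cD$ of the form described in Theorem~\ref{thm:main}, with $O(N)$ variables and constraints, such that the following hold. If $\cN$ has a key of size $k$, then $\PB(\cD)\le k$. If $\cN$ carries $\nu$, then $\PB(\cD)\ge\nu$.
\end{lemma}

\begin{proof}
Put a unit cardinality constraint on each source, and keep the dependencies with at most two variables on the left. Replace each dependency $\{v_1,\dots,v_\ell\}\to y$ with $\ell\ge3$ by the chain
\[
\{v_1,v_2\}\to z_2,\quad\{z_2,v_3\}\to z_3,\quad\dots,\quad\{z_{\ell-1},v_\ell\}\to y,
\]
where $z_2,\dots,z_{\ell-1}$ are new variables. Finally, add $\{r\}\to v$ for every variable $v\neq r$.

The closure of a key now contains all the variables, which gives the first claim. For the second, take a feasible $h$ with $h(r)=\nu$, and extend it by letting $z_j$ stand for $\{v_1,\dots,v_j\}$. The extension satisfies the chains. Its truncation at $\nu$ takes the value $\nu$ on every set containing $r$, so it satisfies the dependencies $\{r\}\to v$ as well.
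\end{proof}

\section{Simulating Programs by Networks}\label{sec:sim}

We now build networks to which Lemma~\ref{lem:rank} applies. They simulate the following simple model of nondeterministic computation. Each step reads two earlier registers and writes a new one, and some steps may write only symbols from a given set $A$.

\begin{definition}
A {\em program} of length $M$ over the alphabet $[s]$ specifies, for each step $t\in\{1,\dots,M\}$, two indices $i_t,j_t\in\{0,\dots,t-1\}$, a relation $R_t\subseteq[s]^3$, and whether the step is {\em paid}.

Let $A\subseteq[s]$ and put $c_0=0$. An {\em $A$-run of length $\ell$} is a sequence of triples $(b_t,b'_t,c_t)\in R_t$, for $t=1,\dots,\ell$, such that $b_t=c_{i_t}$ and $b'_t=c_{j_t}$ for all $t$, and $c_t\in A$ for all paid $t$. We write $\cL_\ell(A)$ for the set of these runs.

The program is {\em $(K,L)$-narrow} if $|\cL_t(A)|\le L$ for all $0\le t\le M$ and all $A$ with $|A|\le K$.
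\end{definition}

For the rest of this section we fix a $(K,L)$-narrow program, where $K\ge4$ and $L\ge1$ are integers. Set
\[
\beta=4M^2L^2s^6,\qquad \eta=\frac1{3M\beta^2L},\qquad Q=\frac{2K}{\eta},\qquad\gamma=\beta+2Q,
\]
and let $p$ be the least prime with
\begin{equation}\label{eq:p}
p\ \ge\ 9KM\gamma^3(L+Q)^2s^3 .
\end{equation}
By Bertrand's postulate $p$ is polynomial in $K,L,M,s$. Note that $p>s^2$, $p\ge2\gamma$ and $p\ge9KQ$. Let $\F$ be the field with $p$ elements.

\subsection{The Network of a Program}\label{sec:network}

We view a run as a vector in $\F^{3M}$ by concatenating its triples and padding with zeros. For $\rho\in[s]^3$, let $\rho^{(t)}$ be the vector that has $\rho$ in the three positions of step $t$ and zeros elsewhere. Extending a run $u$ of length $t-1$ by $\rho$ thus gives $u+\rho^{(t)}$.

We use $p+M$ linear forms on $\F^{3M}$, which we call {\em probes} and distinguish by their names.
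\begin{itemize}
\item Each $\tau\in\F$ names the {\em hash probe} $\tau(u)=\sum_{i=1}^{3M}u_i\tau^{i-1}$. Two distinct vectors agree on fewer than $3M$ hash probes.
\item Each step $t$ has a {\em read probe} $\lambda_t(u)=c_{i_t}+s\,c_{j_t}$. Here $c_i$ is the coordinate $u_{3i}$, and $c_0=0$. Since $p>s^2$, the value of $\lambda_t$ on a run determines $c_{i_t}$ and $c_{j_t}$.
\end{itemize}

A {\em statement} is a tuple $\sigma=(t;\,q,a;\,q',a')$, where $0\le t\le M$ is its {\em level}, $q$ and $q'$ are probes, and $a,a'\in\F$. It {\em mentions} $q$ and $q'$. Given $A\subseteq[s]$, a {\em witness} of $\sigma$ is a run $u\in\cL_t(A)$ with $q(u)=a$ and $q'(u)=a'$. The statement is {\em true} for $A$ if it has a witness.

The network has a source $x_c$ for each $c\in[s]$, a variable $\sigma_\tau$ for each statement $\sigma$ and each $\tau\in\F$, a variable $g_\tau$ for each $\tau\in\F$, and a root $r$. The {\em block} of $\sigma$ is $B(\sigma)=\{\sigma_\tau:\tau\in\F\}$. There are four kinds of dependencies.

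\begin{itemize}
\item[(D0)] $\emptyset\to(0;\,q,0;\,q',0)_\tau$, for all probes $q,q'$ and all $\tau\in\F$.
\item[(D1)] For every step $t$, all probes $q,q'$, all $\tau,y,a,a'\in\F$, and every $\rho=(b,b',c)\in R_t$:
\begin{multline*}
B(t-1;\,\tau,y;\,q,a)\ \cup\ B(t-1;\,\tau,y;\,q',a')\ \cup\ B(t-1;\,\tau,y;\,\lambda_t,b+sb')\ \cup\ P\\
\longrightarrow\ \bigl(t;\ q,\ a+q(\rho^{(t)});\ q',\ a'+q'(\rho^{(t)})\bigr)_\tau ,
\end{multline*}
where $P=\{x_c\}$ if step $t$ is paid, and $P=\emptyset$ otherwise.
\item[(D2)] $B(M;\,\tau,y;\,\tau,y)\to g_\tau$, for all $\tau,y\in\F$.
\item[(D3)] $\{g_\tau:\tau\in\F\}\to r$.
\end{itemize}

In (D1), the hash value $y$ serves as a name for a run. The rule looks up three facts about the run with that name, and extends the run by $\rho$. The new statement can be used only after it has been derived under every $\tau$.

Ordering the variables by level shows that this is a network. It can be constructed in time polynomial in $K,L,M,s$.

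\begin{lemma}\label{lem:complete}
If $\cL_M(A)\ne\emptyset$, then $\{x_c:c\in A\}$ is a key.
\end{lemma}

\begin{proof}
Let $W$ be the closure of this set. We show by induction on the level that $B(\sigma)\subseteq W$ for every statement $\sigma$ that is true for $A$. The only run of length $0$ is the zero vector, so level $0$ is covered by (D0).

Let $\sigma$ have level $t\ge1$, probes $q,q'$, and a witness $u+\rho^{(t)}$, where $u\in\cL_{t-1}(A)$. For each $\tau$, consider (D1) with this $\rho$ and with $y=\tau(u)$, $a=q(u)$ and $a'=q'(u)$. The three statements on the left have witness $u$, and $P\subseteq W$. The head is $\sigma_\tau$, so $\sigma_\tau\in W$.

Finally, let $u\in\cL_M(A)$. For each $\tau$, rule (D2) with $y=\tau(u)$ puts $g_\tau$ in $W$. Then (D3) puts $r$ in $W$.
\end{proof}

\subsection{Closures of Light Sets}\label{sec:closure}

We use the weighting
\[
w(x_c)=1,\qquad w(\sigma_\tau)=\frac{\eta}{p},\qquad w(g_\tau)=\frac{3K}{p},\qquad w(r)=2K .
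\]
Fix any set of variables $Z$ with $w(Z)\le K$. Let $W=\cl(Z)$ and $A=\{c:x_c\in Z\}$. Since no source is a head, $x_c\in W$ exactly when $c\in A$. We have $|A|\le K$, so the sets $\cL_t=\cL_t(A)$ have at most $L$ elements each. Truth and witnesses refer to this $A$ from now on.

Call a statement $\sigma$ {\em present} if $B(\sigma)\subseteq W$, and {\em bought} if $|B(\sigma)\cap Z|\ge p/2$. Each bought statement contributes at least $\eta/2$ to $w(Z)$, so at most $Q$ statements are bought.

For $1\le t\le M$ let
\[
\cC_t=\{u+\rho^{(t)}:u\in\cL_{t-1},\ \rho\in[s]^3\}.
\]
This set has at most $Ls^3$ elements, and it contains both $\cL_{t-1}$ and $\cL_t$. Call a probe {\em separating} if it is a hash probe and is injective on each $\cC_t$. The number of probes that are not separating is at most $M+M\cdot(Ls^3)^2\cdot3M\le\beta$. Call a probe {\em clean} if it is separating and no bought statement mentions it. At most $\beta+2Q=\gamma$ probes are not clean.

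The next lemma says that errors do not propagate.

\begin{lemma}\label{lem:sound}
\begin{enumerate}
\item[(a)] Every present statement is true or bought. In particular, a present statement that mentions a clean probe is true.
\item[(b)] If $\tau$ is clean and $\sigma$ has level at least $1$, then $d_W(\sigma_\tau)$ is at most the number of witnesses of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the level. The variables of a false statement of level $0$ are not heads. So if such a statement is present, its whole block lies in $Z$, and it is bought.

Assume (a) at level $t-1$. Let $\sigma$ have level $t$, let $\tau$ be clean, and consider a derivation of $\sigma_\tau$ in $W$, with parameters $y,a,a'$ and $\rho=(b,b',c)$. The three statements on its left side are present and mention $\tau$, so they are true. All their witnesses have value $y$ under $\tau$, and $\tau$ is injective on $\cL_{t-1}$. Hence the three statements have one common witness $u$.

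The third statement shows that $b$ and $b'$ are the values that step $t$ reads from $u$. If the step is paid, then $x_c\in W$ and so $c\in A$. Thus $u+\rho^{(t)}\in\cL_t$, and by linearity this run is a witness of $\sigma$. The witness determines $u$ and $\rho$, and these determine $y$, $a$ and $a'$. So different derivations give different witnesses, which proves (b) at level $t$.

Now suppose that $\sigma$ is present and false. By (b), for every clean $\tau$ the variable $\sigma_\tau$ has no derivation in $W$, so it belongs to $Z$. There are at least $p-\gamma\ge p/2$ clean $\tau$. Hence $\sigma$ is bought, which proves (a) at level $t$.
\end{proof}

\begin{lemma}\label{lem:red}
If $\cL_M=\emptyset$, then $r\notin W$ and $\red(W)\le1$.
\end{lemma}

\begin{proof}
No statement of level $M$ is true. By Lemma~\ref{lem:sound}(a), at most $Q$ dependencies of kind (D2) have their left side in $W$. If all the $g_\tau$ were in $W$, then at least $p-Q\ge p/2$ of them would be in $Z$, and they would weigh at least $3K/2$. So the left side of (D3) is not contained in $W$. Also $r\notin Z$, because $w(r)>K$. Therefore $r\notin W$.

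We turn to the redundancy. Sources and variables of level $0$ have at most one derivation. The variables $g_\tau$ contribute at most $Q\cdot3K/p\le1/3$. It remains to consider the variables $\sigma_\tau$ with $\sigma=(t;\,q,\bar a;\,q',\bar a')$ and $t\ge1$. There are three cases.

\smallskip{\em Case 1: $\tau$ is clean.} If $d_W(\sigma_\tau)\ge2$, then $\sigma$ has two witnesses by Lemma~\ref{lem:sound}(b), so neither $q$ nor $q'$ is separating. For fixed $(t,\tau,q,q')$, the same lemma bounds the sum of $d_W(\sigma_\tau)$ over all $\bar a,\bar a'$ by $|\cL_t|\le L$. So this case contributes at most
\[
M\cdot p\cdot\beta^2\cdot L\cdot\frac\eta p=\frac13 .
\]

{\em Case 2: $\tau$ is not clean, but $q$ or $q'$ is.} By symmetry, assume that $q$ is clean. Consider a derivation of $\sigma_\tau$ in $W$, with parameters $y,a,a',\rho$. The statement $(t-1;\,\tau,y;\,q,a)$ is present and mentions $q$, so it has a witness $u$. The vector $u+\rho^{(t)}$ lies in $\cC_t$, and $q$ takes the value $\bar a$ on it. Since $q$ is injective on $\cC_t$, the statement $\sigma$ determines $u$ and $\rho$. These in turn determine $y=\tau(u)$, $a=\bar a-q(\rho^{(t)})$ and $a'=\bar a'-q'(\rho^{(t)})$. Hence $d_W(\sigma_\tau)\le1$, and this case contributes nothing.

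\smallskip{\em Case 3: none of $\tau,q,q'$ is clean.} There are at most $M\gamma^3$ such tuples $(t,\tau,q,q')$. Fix one. A dependency of kind (D1) is then determined by $\rho$ and by the first two statements on its left side. Among the statements with a given level and a given pair of probes, at most $L$ are true and at most $Q$ are bought, so at most $L+Q$ are present. By~\eqref{eq:p}, this case contributes at most
\[
M\gamma^3\cdot(L+Q)^2s^3\cdot\frac\eta p\le\frac13 .
\]
Adding the contributions gives $\red(W)\le1$.
\end{proof}

\subsection{Combining the Pieces}

The set $Z$ in Section~\ref{sec:closure} was an arbitrary set of weight at most $K$. So Lemmas~\ref{lem:rank}, \ref{lem:complete} and~\ref{lem:red} give the following.

\begin{corollary}\label{cor:sim}
Given integers $K\ge4$ and $L\geq1$ and a $(K,L)$-narrow program of length $M$ over $[s]$, one can construct a network with $s$ sources in time polynomial in $K,L,M,s$, such that:
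\begin{enumerate}
\item[(i)] if $\cL_M(A)\ne\emptyset$, then the network has a key of size $|A|$;
\item[(ii)] if $\cL_M(A)=\emptyset$ for all $A$ with $|A|\le K$, then the network carries $K/4$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}: Hardness of the Polymatroid Bound}\label{sec:hard}

\subsection{From {\sc 3SAT} to Narrow Programs}

We use the following explicit expanders. The statement is the main expander construction of~\cite{GUV} with its error parameter set to $1/2$.

\begin{theorem}[Guruswami, Umans and Vadhan~\cite{GUV}]\label{thm:guv}
Fix $\alpha>0$. For all integers $2\le K'\le N$ there is a map $\Gamma:[N]\times[D]\to[s]$, computable in time polynomial in $\log N$, with
\[
D=O\bigl((\log N\cdot\log K')^{1+1/\alpha}\bigr)\qquad\text{and}\qquad s\le D^2K'^{\,1+\alpha},
\]
such that every $T\subseteq[N]$ with $|T|\le K'$ satisfies $|\Gamma(T\times[D])|\ge D|T|/2$.
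\end{theorem}

\begin{lemma}\label{lem:program}
Fix a rational $\alpha\in(0,1)$. Given a 3CNF formula $\varphi$, one can compute in polynomial time an integer $K$ with $|\varphi|\le K\le|\varphi|^{O(1)}$, and a $(K,6K)$-narrow program over an alphabet of size $s$ with $K<s\le K^{1+3\alpha}$, such that:
\begin{enumerate}
\item[(i)] if $\varphi$ is satisfiable, then $\cL_M(A)\neq\emptyset$ for some $A$ with $|A|\le K^\alpha$;
\item[(ii)] if $\varphi$ is unsatisfiable, then $\cL_M(A)=\emptyset$ for all $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adding unused variables, we may assume that the number $m$ of variables is at least $|\varphi|$ and is large in terms of $\alpha$. Put $K=m^{\lceil(3+1/\alpha)/\alpha\rceil}$, and apply Theorem~\ref{thm:guv} with $N=2^{m+1}$ and $K'=3K$. Then $D=O((m\log m)^{1+1/\alpha})\le m^{2+1/\alpha}$. Consequently
\[
mD\le K^\alpha\qquad\text{and}\qquad s\le D^2(3K)^{1+\alpha}\le K^{1+3\alpha}.
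\]
Identify a binary string $v$ of length at most $m$ with the number in $[N]$ whose binary expansion is $1v$, and write $\Gamma(v)=\Gamma(\{v\}\times[D])$. Any $3K$ strings have at least $3K/2$ neighbors. So $s>K$, and a set $A$ of size at most $K$ contains $\Gamma(v)$ for fewer than $3K$ strings $v$.

The program works in $m$ phases. Phase $i$ starts with a {\em guessing} step, whose relation lets it write either bit $v_i\in\{0,1\}$. Then, for each $j\in[D]$, it does the following.
\begin{itemize}
\item It evaluates a Boolean circuit of fan-in two that computes the binary digits of $\Gamma(v_1\cdots v_i,\,j)$, using one step per gate.
\item It assembles the digits into a number, most significant first, by steps that write $2b+b'$. All the values written are less than $s$. The last of these steps writes $\Gamma(v_1\cdots v_i,\,j)$, and it is paid.
\end{itemize}
After phase $m$ the program evaluates $\varphi(v_1,\dots,v_m)$ gate by gate. Its final step reads the result, and has a relation that can be satisfied only if the result is $1$. No other steps are paid. Since $\Gamma$ is computable in polynomial time, so is the program.

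Claim (ii) holds because of the final step. For (i), take a satisfying assignment $v$, and let $A$ be the union of the sets $\Gamma(v_1\cdots v_i)$ for $i=1,\dots,m$. Then $|A|\le mD\le K^\alpha$, and guessing $v$ gives an $A$-run of full length.

For narrowness, let $|A|\le K$. Every step other than a guessing step has at most one continuation. So a run of a given length is determined by the bits $v_1,\dots,v_i$ that it has guessed. If $i\le1$, there are at most two such runs. If $i\ge2$, then an $A$-run has completed phase $i-1$, so $\Gamma(v_1\cdots v_{i-1})\subseteq A$. This leaves fewer than $3K$ choices for $v_1\cdots v_{i-1}$ and two for $v_i$.
\end{proof}

\subsection{Amplifying the Gap}\label{sec:amplify}

We may assume that $\epsilon$ is rational and less than $1$. Let $\alpha=\epsilon/7$. Given a 3CNF formula $\varphi$, apply Lemma~\ref{lem:program} and then Corollary~\ref{cor:sim}. By padding $\varphi$, we may assume that $K$ is large in terms of $\alpha$. We obtain a network $\cN$ with $s\le K^{1+3\alpha}$ sources. It has a key of size at most $K^\alpha$ if $\varphi$ is satisfiable, and it carries $K/4\ge K^{1-\alpha}$ otherwise.

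The size of $\cN$ is bounded by a polynomial in $K$ that depends only on $\alpha$. So there is a constant $d=d(\alpha)$ for which this size is at most $K^{\alpha d}$. Let $\cN_1=\cN$ and $\cN_{j+1}=\cN\circ\cN_j$. The network $\cN_d$ consists of $1+s+\dots+s^{d-1}\le s^d$ copies of $\cN$. Its size is therefore at most
\[
K^{\alpha d}\cdot s^d\le K^{(1+4\alpha)d},
\]
and it can be built in polynomial time. Let $\cD$ be the instance that Lemma~\ref{lem:constraints} produces from $\cN_d$. Whether $n$ denotes the number of variables of $\cD$ or its bit length, we have $n\le K^{(1+5\alpha)d}$ for large $K$. By Lemmas~\ref{lem:compose} and~\ref{lem:constraints},
\[
\varphi\text{ satisfiable}\ \Longrightarrow\ \PB(\cD)\le K^{\alpha d},
\qquad\quad
\varphi\text{ unsatisfiable}\ \Longrightarrow\ \PB(\cD)\ge K^{(1-\alpha)d}.
\]
Since $(1+5\alpha)(1-7\alpha)<1-2\alpha$, the ratio $K^{(1-2\alpha)d}$ of the two thresholds is greater than $n^{1-\epsilon}$. An approximation within a factor of $n^{1-\epsilon}$ thus decides whether $\varphi$ is satisfiable. It is enough for the approximation algorithm to handle instances with a finite bound, since Proposition~\ref{prop:upper} recognizes the others. \qed

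\section{Beyond the Size of Full Joins}\label{sec:beyond}

\subsection{Projections Under Acyclic Constraints}

A set of degree constraints is {\em acyclic} if the variables can be ordered so that $X$ precedes $Y\setminus X$ in every constraint $(X,Y,c)$. For such constraints $\PB$ is computable in polynomial time~\cite{Ngo18}. If the query outputs only a subset $T$ of its variables, then the polymatroid bound on its output is the supremum of $h(T)$ instead of $h(V)$. For this objective acyclicity does not help.

\begin{corollary}\label{cor:proj}
For every $\epsilon>0$, it is {\tt NP}-hard to approximate within a factor of $n^{1-\epsilon}$ the supremum of $h(T)$ over the polymatroids that satisfy a given acyclic set of degree constraints, even if $|T|=1$.
\end{corollary}

\begin{proof}
In the instance of Section~\ref{sec:amplify}, omit the dependencies $\{r\}\to v$ and let $T=\{r\}$. The remaining constraints are acyclic. A key of size $k$ still forces $h(r)\le k$. If the network carries $\nu$, then the polymatroid in the proof of Lemma~\ref{lem:constraints} satisfies the remaining constraints and has $h(r)=\nu$.
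\end{proof}

\subsection{Degree-Aware Widths}

Let $h$ range over the polymatroids that satisfy $\cD$, let $\mathcal{T}$ range over the tree decompositions of the query, and let $U$ range over the bags of $\mathcal{T}$. Abo Khamis, Ngo and Suciu~\cite{ANS17} define the {\em degree-aware submodular width} and the {\em degree-aware fractional hypertree width} as
\[
\sup_h\ \min_{\mathcal T}\ \max_{U}\ h(U)\qquad\text{and}\qquad\min_{\mathcal T}\ \max_{U}\ \sup_h\ h(U),
\]
respectively. These are the exponents in their running time bounds for Boolean queries.

\begin{corollary}\label{cor:width}
For every $\epsilon>0$, both widths are {\tt NP}-hard to approximate within a factor of $n^{1-\epsilon}$.
\end{corollary}

\begin{proof}
Take the instance $\cD$ of Section~\ref{sec:amplify}, and the query that has an atom on the variables $Y$ for each constraint $(X,Y,c)$. Every tree decomposition has a bag containing $r$, and every $h$ that satisfies $\cD$ has $h(r)=h(V)$. So both widths equal $\PB(\cD)$.
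\end{proof}

\section{Conclusion}

The polymatroid bound was known to be tractable for acyclic constraints and for constraints that condition on one variable. We have shown that with two variables on the left of a functional dependency, no polynomial-time algorithm improves the exponent of the greedy factor $n$, unless ${\tt P}={\tt NP}$. Lemma~\ref{lem:rank} turns a counting condition on derivations into a solution of the exponential-size program, and it may be useful for other programs defined by Shannon's inequalities.

We do not know whether the polymatroids we construct can be replaced by entropy functions. Our results therefore leave open whether the entropic bound is equally hard to approximate.

\begin{thebibliography}{99}

\bibitem{ANS16} M.~Abo Khamis, H.~Q. Ngo, and D.~Suciu. Computing join queries with functional dependencies. In {\em PODS}, 2016.

\bibitem{ANS17} M.~Abo Khamis, H.~Q. Ngo, and D.~Suciu. What do Shannon-type inequalities, submodular width, and disjunctive datalog have to do with one another? In {\em PODS}, 2017.

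\bibitem{ANS26} M.~Abo Khamis, H.~Q. Ngo, and D.~Suciu. Query optimization and evaluation via information theory: A tutorial. arXiv:2604.04893, 2026.

\bibitem{ABMP} M.~Alekhnovich, S.~Buss, S.~Moran, and T.~Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. {\em Journal of Symbolic Logic}, 66(1), 2001.

\bibitem{AGM} A.~Atserias, M.~Grohe, and D.~Marx. Size bounds and query plans for relational joins. {\em SIAM Journal on Computing}, 42(4), 2013.

\bibitem{BH} M.-F. Balcan and N.~J.~A. Harvey. Learning submodular functions. In {\em STOC}, 2011.

\bibitem{BKL} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky. Lexicographic products and the power of non-linear network coding. In {\em FOCS}, 2011.

\bibitem{DS} I.~Dinur and S.~Safra. On the hardness of approximating label-cover. {\em Information Processing Letters}, 89(5), 2004.

\bibitem{GLVV} G.~Gottlob, S.~T. Lee, G.~Valiant, and P.~Valiant. Size and treewidth bounds for conjunctive queries. {\em Journal of the ACM}, 59(3), 2012.

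\bibitem{GUV} V.~Guruswami, C.~Umans, and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. {\em Journal of the ACM}, 56(4), 2009.

\bibitem{Hannula} M.~Hannula. Information inequality problem over set functions. In {\em ICDT}, 2024.

\bibitem{Hrushovski} E.~Hrushovski. A new strongly minimal set. {\em Annals of Pure and Applied Logic}, 62(2), 1993.

\bibitem{IMNP} S.~Im, B.~Moseley, H.~Q. Ngo, and K.~Pruhs. Efficient algorithms for cardinality estimation and conjunctive query evaluation with simple degree constraints. arXiv:2504.02770, 2025.

\bibitem{Marx} D.~Marx. Completely inapproximable monotone and antimonotone parameterized problems. {\em Journal of Computer and System Sciences}, 79(1), 2013.

\bibitem{MR26} S.~Mengel and A.~Romashchenko. Size bounds for CQs under acyclic constraints. arXiv:2608.26775, 2026.

\bibitem{Ngo18} H.~Q. Ngo. Worst-case optimal join algorithms: Techniques, results, and open problems. In {\em PODS}, 2018.

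\bibitem{Umans} C.~Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. In {\em FOCS}, 1999.

\bibitem{vN} J.~von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In {\em Automata Studies}. Princeton University Press, 1956.

\end{thebibliography}

\end{document}
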